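# Photon radiation in high-energy proton-proton collisions beyond the soft-photon approximation: Closed formulas and bounds on the structure term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction $pp\to pp\gamma$ at high energies and small momentum transfers. We reduce the bremsstrahlung amplitude of the tensor-pomeron model to a closed $2\times2$ matrix formula. Its remainder is suppressed by a power of $s$, uniformly in the photon rapidity $y$, and the photon may carry a finite fraction of the beam energy. This gives the error of the soft-photon approximation (SPA) analytically. For $\sqrt s=13$ TeV and $3.5<|y|<5$, the ratio of the model cross section to the SPA is $1+1.03\,k_\perp^2+8.1\,k_\perp^4$, with the photon transverse momentum $k_\perp$ in GeV. We then treat the structure term, which the model omits. Assuming eikonal scattering, we derive its spectral representation at small $k_\perp$ and bound it by the cross sections for photoabsorption and diffractive dissociation. Its relative size depends on $k_\perp\sqrt s\,e^{-|y|}$. Small $k_\perp$ alone therefore does not guarantee the SPA.

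## I. INTRODUCTION

This article is concerned with the accuracy of soft-photon approximations for the diffractive reaction

$$p+p\to p+p+\gamma .\tag{1.1}$$

The first two terms of a radiative amplitude, expanded in the photon energy $\omega$, are fixed by the nonradiative amplitude [1,2]; see [3,4] for recent discussions. Gribov showed that at high energies the pole terms remain useful in a larger region, characterized by small transverse momentum [5]. Higher orders contain process-dependent terms. These have recently been classified [6], but the classification does not determine their size.

A quantitative error is needed for experiments. Several of them have reported an excess of soft photons, and a new measurement is planned with ALICE 3 [7].

Lebiedowicz, Nachtmann, and Szczurek [8] constructed a gauge-invariant "standard" amplitude for (1.1) in the tensor-pomeron model [9]. They integrated it numerically at $\sqrt s=13$ TeV in the window

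$$1\ {\rm MeV}<k_\perp<100\ {\rm MeV},\qquad 3.5<|y|<5 .\tag{1.2}$$

Their simplest approximation, SPA1, was accurate at the percent level up to $\omega\cong2$ GeV. A second one, SPA2, was worse, although it respects energy-momentum conservation. The same pattern was later found numerically at very forward rapidities [10]. Both calculations omit the "structure" term, which includes radiation from excited states of the proton.

We extend these results in two directions.

1. We obtain the standard amplitude and the fully differential cross section in closed form, with a controlled remainder. No soft expansion is made, and one formula covers central and forward rapidities. The errors of both SPAs follow explicitly.
2. We bound the structure term by measurable cross sections. This part uses no model of the proton or of the pomeron. It rests on three assumptions stated in Sec. IV C.

Several ingredients come from earlier work. The light-front description of bremsstrahlung by a pointlike Dirac particle is standard [11,12]. The soft limit of (1.1) was discussed in [13,14]. Related calculations exist for dark photons [15,16], including initial-state emission with the Pauli coupling [16]. We use the picture of diffraction of [17]. The light-front dipole operator is familiar from sum rules [18] and from transverse charge distributions [19]. To our knowledge, the uniform formula (2.14), the error formulas (4.3) and (4.8), and the bounds (4.18)–(4.20) are new.

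Section II contains the amplitudes and Sec. III the two SPAs. The results are in Sec. IV and the conclusions in Sec. V. Parameters and spinor algebra are collected in Appendixes A and B.

We write $v^\pm=v^0\pm v^3$ and use boldface for transverse vectors. We set $\hat v=v^1\sigma^1+v^2\sigma^2$ and $v_c=v^1+iv^2$. The proton mass is $m$, its anomalous magnetic moment is $\kappa$, $\mu_p=1+\kappa$, and $\alpha=e^2/4\pi$.

## II. REACTIONS $pp\to pp$ AND $pp\to pp\gamma$

### A. Reaction $pp\to pp$

Let $p_a,p_b$ be the initial and $p_1,p_2$ the final proton momenta. Set $P=p_a+p_1$ and $L=p_b+p_2$. The off-shell pomeron-exchange amplitude of [8] is

$$\mathcal M^{(0)}=i\mathcal F(s,t)\Big[(P\cdot L)\,\gamma^\mu\otimes\gamma_\mu+\not\!L\otimes\not\!P-\tfrac12\not\!P\otimes\not\!L\Big],\tag{2.1}$$

$$\mathcal F(s,t)=\frac{(3\beta e^{bt})^2}{4s}(-is\alpha')^{\eta(t)},\qquad \eta(t)=\epsilon_{\mathbb P}+\alpha't .\tag{2.2}$$

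We define $T(t)=2is\mathcal F(s,t)/\pi$. At high energies the elastic amplitude is $4\pi sT$, it conserves helicities, and

$$\frac{d\sigma_{\rm el}}{d^2q}=|T(-\mathbf q^2)|^2=\frac{\sigma_{\rm el}B}{\pi}e^{-B\mathbf q^2},\qquad B=4b+2\alpha'\ln(\alpha's).\tag{2.3}$$

Averages $\langle\cdots\rangle$ are taken with this distribution.

### B. Reaction $pp\to pp\gamma$

The photon has momentum $k$, with $k^2=0$. In the c.m. system let $p_a^+=p_b^-=\Omega$, so that $\sqrt s=\Omega+m^2/\Omega$. The variables for the line $p_a\to p_1$ are

$$x_a=\frac{k^+}{\Omega}=\frac{k_\perp e^{y}}{\Omega},\qquad \mathbf q_a=-\mathbf p_2,\qquad t_a=(p_b-p_2)^2,\qquad \boldsymbol\ell_a=\mathbf k-x_a\mathbf q_a .\tag{2.4}$$

Those for the other line follow from $a\leftrightarrow b$, $1\leftrightarrow2$, $+\leftrightarrow-$. We have

$$\mathbf q_a+\mathbf q_b=\mathbf k,\qquad x_ax_b=k_\perp^2/\Omega^2 .\tag{2.5}$$

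We take $p_1$ forward and $p_2$ backward and, as in [8], omit the diagrams with $p_1\leftrightarrow p_2$. We consider $s\to\infty$ in the region

$$k_\perp,\ |\mathbf q_a|,\ |\mathbf q_b|\le K,\qquad x_a,\ x_b\le x_0<1,\tag{2.6}$$

with any fixed $K$ and $x_0$. In order estimates we set $m=1$. Their constants may depend on $K$, $x_0$, and the model parameters, but not on $s$, $y$, or $k_\perp$. Momentum conservation gives

$$p_1^+/\Omega=1-x_a+O(1/s),\qquad p_2^-/\Omega=1-x_b+O(1/s).$$

The standard amplitude is $\mathcal M_a+\mathcal M_b$, one gauge-invariant term for each line. For a real polarization vector $\epsilon$ define

$$f=\not\!\epsilon\not\!k,\qquad J^\mu=\bar u_2\gamma^\mu u_b,\qquad \Gamma(v)=(L\cdot v)\not\!J+(J\cdot v)\not\!L-\tfrac12(J\cdot L)\not\!v .$$

Let $Q=p_a+p_b$, $\mathcal F=\mathcal F(s,t_a)$, and $\mathcal F'=\mathcal F((Q-k)^2,t_a)$. After use of the Dirac equation, the terms (a), (b), and (c) of Sec. II C of [8] read

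$$\begin{aligned}\frac{\mathcal M_a}{ie}={}&\mathcal F\,\bar u_1E_{\rm out}\Gamma(P+k)u_a-\mathcal F'\,\bar u_1\Gamma(P-k)E_{\rm in}u_a\\&+(\mathcal F'-\mathcal F)\frac{Q\cdot\epsilon}{Q\cdot k}\,\bar u_1\Gamma(P-k)u_a-2\mathcal F\,\bar u_1\Gamma(\epsilon)u_a ,\end{aligned}\tag{2.7}$$

where

$$E_{\rm in}=\frac{2p_a\cdot\epsilon+f+\frac{\kappa}{2m}(\not\!p_a+m)f}{2p_a\cdot k},\qquad E_{\rm out}=\frac{2p_1\cdot\epsilon+f+\frac{\kappa}{2m}f(\not\!p_1+m)}{2p_1\cdot k}.$$

In $\mathcal M_a$ we choose $\epsilon^+=0$. The transverse part of $\epsilon$ is then a unit vector $\mathbf n$, and $\epsilon^-=2\mathbf k\cdot\mathbf n/k^+$. In the gauge $\epsilon^-=0$ the same photon state has transverse part

$$\mathbf n'=\mathbf n-2(\mathbf k\cdot\mathbf n)\,\mathbf k/k_\perp^2 .$$

We reduce (2.7) in three steps.

*Emission factors.* Define $D(\boldsymbol\ell)=\boldsymbol\ell^2+x^2m^2$ and

$$\Psi_x(\boldsymbol\ell)=\frac{(2-x)\,\boldsymbol\ell\cdot\mathbf n-ix\mu_p(\mathbf n\times\boldsymbol\ell)\,\sigma^3-ix^2m\big(1+\frac\kappa2\big)\hat n-\frac{i\kappa}{2m}\hat\ell\,\hat n\,\hat\ell}{D(\boldsymbol\ell)} .\tag{2.8}$$

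Let $U_a$ and $U_1$ be the $4\times2$ matrices of light-front helicity spinors. Appendix B shows that

$$\gamma^+E_{\rm in}U_a=\gamma^+U_a\Psi_{x_a}(\mathbf k),\qquad \bar U_1E_{\rm out}\gamma^+=\Big[\Psi_{x_a}(\boldsymbol\ell_a)+O\Big(\frac1{sk_\perp}\Big)\Big]\bar U_1\gamma^+ .\tag{2.9}$$

It also shows that $E_{\rm in}U_a$ and $\bar U_1E_{\rm out}$ are $O(1/k_\perp)$ in the rest frame of $p_a$.

*Pomeron vertex.* In that frame $U_a$ and $U_1$ are bounded. The $(+,\perp,-)$ components of $J$ and $L$ are of order $(1/s,1,s)$. Those of $P\pm k$ are at most of order $(1,1,s)$, and $\epsilon^-=O(s/k_\perp)$. Hence

$$\Gamma(P\pm k)=\tfrac12J^-L^-(P\pm k)^+\gamma^++O(s),\qquad \Gamma(\epsilon)=O(s/k_\perp).\tag{2.10}$$

The displayed term is of order $s^2$. We evaluate its matrix element in the c.m. system, where, up to relative $O(1/s)$,

$$J^-=2\Omega\sqrt{1-x_b},\quad L^-=\Omega(2-x_b),\quad (P+k)^+=2\Omega,\quad (P-k)^+=2\Omega(1-x_a).$$

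We also have, exactly,

$$\frac{Q\cdot\epsilon}{Q\cdot k}=\frac{2\mathbf k\cdot\mathbf n}{k_\perp^2}\,\frac{x_b}{x_a+x_b}.$$

With $\Phi=\mathcal F'/\mathcal F$ and $C=\sqrt{(1-x_a)(1-x_b)}\,(1-x_b/2)$, this gives

$$\frac{\mathcal M_a}{4\pi seT(t_a)}=C\Big\{\Psi_{x_a}(\boldsymbol\ell_a)-(1-x_a)\Big[\Phi\,\Psi_{x_a}(\mathbf k)-\frac{(\Phi-1)x_b}{x_a+x_b}\frac{2\mathbf k\cdot\mathbf n}{k_\perp^2}\Big]\Big\}+O\Big(\frac1{sk_\perp}\Big).\tag{2.11}$$

*Regge factor.* Let $\varphi(x)=(1-x)^{\eta(t_a)-1}$. Then $\Phi=\varphi\big((x_a+x_b)\Omega/\sqrt s\big)$. Both $\varphi(x)$ and $[\varphi(x)-1]/x$ are smooth, and $x_ax_b=O(1/s)$. Therefore

$$\Phi=\varphi(x_a)+\varphi(x_b)-1+O(1/s),\qquad \frac{(\Phi-1)x_b}{x_a+x_b}=\varphi(x_b)-1+O(1/s).$$

Within the same remainder, the braces in (2.11) become

$$\Psi_{x_a}(\boldsymbol\ell_a)-r_a\Psi_{x_a}(\mathbf k)-(1-x_a)[\varphi(x_b)-1]\Big[\Psi_{x_a}(\mathbf k)-\frac{2\mathbf k\cdot\mathbf n}{k_\perp^2}\Big],\tag{2.12}$$

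where $r_a=(1-x_a)\varphi(x_a)$.

For $|\mathbf q|\le K$ the triangle inequality gives $k_\perp\le(1+K/m)\sqrt{D(\mathbf k-x\mathbf q)}$. The derivative of $\Psi_x(\mathbf k-x\mathbf q)$ with respect to $x$ is thus $O(1/k_\perp^2)$, and

$$\Psi_x(\mathbf k-x\mathbf q)=\frac{2\mathbf k\cdot\mathbf n}{k_\perp^2}+\frac{i\kappa}{2m}\hat n'+O\Big(\frac{x}{k_\perp^2}\Big).\tag{2.13}$$

The first two terms of (2.12) together are therefore $O(x_a/k_\perp^2)$. Since $x_ax_b/k_\perp^2=1/\Omega^2$, we may set $x_b=0$ in the factor $C$ that multiplies them. The last term is proportional to $x_b$, so for the same reason we may set $x_a=0$ in it. We obtain

$$\boxed{\ \mathcal M_a=4\pi s\,e\,T(t_a)\Big\{\Big(\sqrt{1-x_a}\,\big[\Psi_{x_a}(\boldsymbol\ell_a)-r_a\Psi_{x_a}(\mathbf k)\big]-\frac{i\kappa}{2m}g_a\hat n'\Big)\otimes\mathbb 1+O\Big(\frac{m^2}{sk_\perp}\Big)\Big\}\ }\tag{2.14}$$

with

$$r_a=(1-x_a)^{\eta(t_a)},\qquad g_a=\sqrt{1-x_b}\,\Big(1-\frac{x_b}2\Big)\Big[(1-x_b)^{\eta(t_a)-1}-1\Big].$$

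The amplitude $\mathcal M_b$ follows by exchanging $a\leftrightarrow b$, $\mathbf n\leftrightarrow\mathbf n'$, and the tensor factors. Equation (2.14) is our first main result. Three comments are in order.

- The Pauli term $i\kappa\hat n'/2m$ in (2.13) is the same for emission before and after the collision. It drops out of the difference in (2.14). This is the large cancellation found numerically in Appendix B of [8].
- The term with $g_a$ describes radiation from proton $a$ into the hemisphere of proton $b$. The intermediate proton then has virtuality $-x_bs$. This term therefore depends on how (2.1) is continued off shell.
- The $C=+1$ reggeons obey (2.14) with their own $T$ and $\eta$.

### C. The cross section

We take $\mathbf k$ along the first axis and define, for each line,

$$A_j=\frac{\ell_c^{\,j}}{D(\boldsymbol\ell)}-r\,\frac{k_\perp^{\,j}}{D(\mathbf k)},\qquad j=0,1,2 .\tag{2.15}$$

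The four matrices in (2.8) are orthogonal under $\sum_{\mathbf n}\frac12{\rm Tr}$; see Appendix B. The squared norm of $\Psi_x(\boldsymbol\ell)-r\Psi_x(\mathbf k)$ is therefore

$$W=\big[(2-x)^2+x^2\mu_p^2\big]|A_1|^2+2x^4m^2\Big(1+\frac\kappa2\Big)^2A_0^2+\frac{\kappa^2}{2m^2}|A_2|^2 .\tag{2.16}$$

Including the factor $\sqrt{1-x_a}$ and the term with $g_a$ gives

$$Z_a=(1-x_a)W_a+\frac{\kappa^2}{2m^2}\,g_a\big(g_a-2\sqrt{1-x_a}\,{\rm Re}A_2^a\big).$$

The two lines interfere only through their unit-matrix parts. At fixed $k$, the two-proton phase space is $d^2q_a/[8\pi^2s(1-x_a)(1-x_b)]$, up to relative $O(1/s)$. With $T_a=T(t_a)$ and $T_b=T(t_b)$ we find

$$\begin{aligned}\frac{d\sigma}{dy\,d^2k\,d^2q_a}=\frac{\alpha}{4\pi^2}\bigg\{&\frac{|T_a|^2Z_a+|T_b|^2Z_b}{(1-x_a)(1-x_b)}\\&-\frac{2(2-x_a)(2-x_b)}{\sqrt{(1-x_a)(1-x_b)}}\,{\rm Re}(T_aT_b^*)\,{\rm Re}(A_1^aA_1^b)\bigg\}.\end{aligned}\tag{2.17}$$

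For $x\,m\lesssim k_\perp$, the leading term in the braces of (2.14) has typical size $e^{|y|}|\mathbf q|/(\sqrt s\,k_\perp)$ on the dominant line. Even at $y=0$ the remainder is thus of relative order $m^2/(\sqrt s\,|\mathbf q|)$. This parameter is about $3\times10^{-4}$ at 13 TeV.

## III. SOFT-PHOTON APPROXIMATIONS

We now write the two approximations of Sec. III of [8] in the same variables.

**SPA1.** The elastic amplitude is multiplied by the pole factor, and elastic kinematics is used, so that $\mathbf q_b=-\mathbf q_a$. By (B5), the matrix in (2.14) is replaced by

$$2\,\mathbf n\cdot\Big[\frac{\boldsymbol\ell_a}{D(\boldsymbol\ell_a)}-\frac{\mathbf k}{D(\mathbf k)}\Big].\tag{3.1}$$

Its square, summed over $\mathbf n$, is $W_0=4|A_1|^2_{r=1}$.

**SPA2.** The exact kinematics is kept, and the pole factor multiplies $\mathcal F\,\bar u_1\Gamma(P)u_a$. The steps of Sec. II B give the replacement

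$$\sqrt{1-x_a}\,(2-x_a)\,\mathbf n\cdot\Big[(1-x_a)\frac{\boldsymbol\ell_a}{D(\boldsymbol\ell_a)}-\frac{\mathbf k}{D(\mathbf k)}\Big].\tag{3.2}$$

The two terms in each bracket nearly cancel, so their relative weight matters. It is $(1-x)^\eta$ in the standard amplitude, $1$ in SPA1, and $(1-x)^{-1}$ in SPA2. SPA1 is the better approximation because the pomeron has $\eta$ close to zero.

## IV. RESULTS

All our numbers are direct evaluations of the formulas with the parameters of Appendix A. We take $K$ large enough that the tail of (2.3) beyond it is negligible.

### A. Central and intermediate rapidities

Let $\delta=me^{|y|}/\Omega\ll1$ and $x=\max(x_a,x_b)=\delta k_\perp/m$. In the window (1.2), $\delta\lesssim0.011$ and $x\lesssim0.0011$. We do not expand in $k_\perp/m$. To leading order in $\delta$,

$$A_1^a=x_a\frac{q_{ac}^*+\eta_ak_\perp}{k_\perp^2},\qquad A_2^a=x_a\Big(\eta_a-\frac{2i\,{\rm Im}\,q_{ac}}{k_\perp}\Big),\qquad g_a=(1-\eta_a)x_b ,\tag{4.1}$$

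where $\eta_a=\eta(-\mathbf q_a^2)$. The term with $A_0$ does not contribute at this order.

To control the next order, put $x_a=u_ak_\perp$ and $x_b=u_bk_\perp$. Then $k_\perp^2$ times (2.17) is smooth in $u_a$, $u_b$, and $k_\perp$ for small $u_{a,b}$. At $k_\perp=0$ it is even under simultaneous reversal of $u_a$, $u_b$, and $\mathbf q_a$. The correction of relative order $\delta$ therefore integrates to zero there. The remaining relative errors are $O(\delta^2)$ and $O(x)$.

Inserting (4.1) into (2.17) and integrating over $\mathbf q_a$ gives

$$\frac{d\sigma}{dy\,dk_\perp}=\frac{4\alpha}{\pi}\,\frac{\sigma_{\rm el}\langle\mathbf q^2\rangle}{s}\,\frac{\cosh2y}{k_\perp}\;R,\tag{4.2}$$

$$\begin{aligned}R={}&1+\Big(\frac{\kappa^2}{4m^2}+\frac{\langle\eta^2\rangle}{\langle\mathbf q^2\rangle}\Big)k_\perp^2+\frac{\kappa^2\langle\eta^2+(1-\eta)^2\rangle}{8m^2\langle\mathbf q^2\rangle}\,k_\perp^4\\&-\frac1{\cosh2y}\Big[I(k_\perp)+\frac{\kappa^2\langle\eta(1-\eta)\rangle}{4m^2\langle\mathbf q^2\rangle}\,k_\perp^4\Big]+O\Big(\delta^2,\,x,\,\frac m{\sqrt s}\Big).\end{aligned}\tag{4.3}$$

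The interference of the two lines is contained in

$$I(k_\perp)=\frac1{\sigma_{\rm el}\langle\mathbf q^2\rangle}\int d^2q_a\,{\rm Re}(T_aT_b^*)\,{\rm Re}\big[(q_{ac}+\eta_ak_\perp)(q_{bc}+\eta_bk_\perp)\big].\tag{4.4}$$

For SPA1 the interference vanishes on azimuthal integration, and (4.2) holds with $R=1$. Thus $R$ is the ratio of the standard result to SPA1. By (3.2), the corresponding ratio for SPA2 is (4.3) with $\kappa=0$ and $\eta\to-1$, at unchanged $T$.

The Schwarz inequality gives $|I|\le1+\langle\eta^2\rangle k_\perp^2/\langle\mathbf q^2\rangle$. In the window (1.2) the term with $1/\cosh2y$ is therefore below $0.002$. Dropping it, and with $k_\perp$ in GeV, we get

$$R=1+1.03\,k_\perp^2+8.1\,k_\perp^4,\qquad R_{\rm SPA2}=1+20.6\,k_\perp^2 .\tag{4.5}$$

Within the model, SPA1 is thus accurate to about 1% in the whole window, which extends to $\omega=7.4$ GeV. Most of its error is the Pauli term $\kappa^2k_\perp^2/4m^2$.

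The numerical results of [8] provide an independent check. No parameter has been adjusted in the following comparison.

| Quantity | Ref. [8] | From (4.2) and (4.5) |
|---|---|---|
| $\sigma$ in the window (1.2) | 4.01 nb | 4.01 nb |
| $\sigma$ for $\lvert y\rvert<3.5$, same $k_\perp$ range | 0.21 nb | 0.210 nb |
| $k_\perp$ at which SPA2 is off by 1% | 22 MeV | 22.6 MeV |
| Corresponding $\omega$ at $\lvert y\rvert=3.5$ | 0.35 GeV | 0.37 GeV |
| Corresponding $\omega$ at $\lvert y\rvert=5$ | 1.7 GeV | 1.68 GeV |

At midrapidity the interference is the largest correction. If $\alpha'$ is neglected except in $B$, the integral (4.4) is Gaussian and gives

$$I\simeq\big(\tfrac12+\epsilon_{\mathbb P}\big)^2Bk_\perp^2\,e^{-Bk_\perp^2/4}.\tag{4.6}$$

This yields $R\simeq0.94$ for $y=0$ and $k_\perp=100$ MeV. The weight $\cosh2y$ hides this deviation in distributions integrated over $|y|<3.5$.

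### B. Forward rapidities

Now let $x=x_a$ be fixed, so that $x_b=O(1/s)$, and write $\mathbf q=\mathbf q_a$. Equation (2.17) reduces to

$$\frac{d\sigma}{dy\,d^2k\,d^2q}=\frac\alpha{4\pi^2}\Big\{|T_a|^2W+\frac{\kappa^2}{2m^2}\,\frac{|T_b|^2g_b^2}{1-x}\Big\}.\tag{4.7}$$

In SPA1 the braces are replaced by $|T_a|^2W_0$. The identities (B8) and (B9) give the exact relation

$$\begin{aligned}W={}&r\bigg\{(1-x)W_0+\frac{(1+\mu_p^2)\,x^4\mathbf q^2+2\kappa^2x^2(\mathbf k\times\mathbf q)^2/m^2}{D(\mathbf k)D(\boldsymbol\ell)}\bigg\}\\&+(1-r)\big[V(\boldsymbol\ell)-rV(\mathbf k)\big],\end{aligned}\tag{4.8}$$

where

$$V(\boldsymbol\ell)=\frac{4(1-x)\boldsymbol\ell^2}{D(\boldsymbol\ell)^2}+\frac{2\mu_px^2}{D(\boldsymbol\ell)}+\frac{\kappa^2}{2m^2}.$$

These formulas hold for photon energies in the TeV range.

Most photons are emitted with $k_\perp\sim xm$. There (4.8) gives $W=W_0\,[1-x+O(\eta x)+O(x^2)]$ after azimuthal averaging. This accounts for the good performance of SPA1 reported in [10] for $0.02<x<0.1$, and it identifies the leading error as the factor $1-x$. The magnetic moment first appears at relative order $x^2$, in agreement with the Burnett-Kroll theorem [2].

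### C. Bounds on the radiation from excited states of the proton

We now leave the tensor-pomeron model and include all hadronic intermediate states, to first order in $e$. Photon-exchange processes [20] are of higher order in $e$ and must be added separately.

For a photon in the forward hemisphere define

$$w=\frac{k_\perp^2}{x_a}\cong k_\perp\sqrt s\,e^{-y}.\tag{4.9}$$

We first take the high-energy limit and then let $k_\perp\to0$ at fixed $w$. At finite energy this corresponds to $e^{-2y}\ll1$, $\delta\ll1$, and $k_\perp$ small on the hadronic scale. In the limit, $w=(p_1+k)^2-m^2$, and the matrices in (2.14) and (3.1) both tend to $-2\mathbf n'\cdot\mathbf q/w$. Any further term is a structure term.

We make three assumptions.

1. The scattering is eikonal [11,17]. The other proton acts on the forward system at $x^+=0$, through an operator that commutes with $P^+$, with the transverse boosts, and with the light-front charge density. The photon is emitted by the forward system before or after this instant.
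2. Elastic scattering conserves helicities.
3. The limit $k_\perp\to0$ at fixed $w$ may be taken inside the sum over intermediate states.

Here $P^+$ denotes the total plus momentum of the forward system. We use the time $\tau=x^+/2P^+$, for which the Hamiltonian is $\boldsymbol\Pi^2+M^2$, with $\boldsymbol\Pi$ the total transverse momentum. The conjugate position $\mathbf Y$ is proportional to the generator of transverse boosts.

The transverse dipole moment of the charge density is $\mathbf Y+\mathbf d$. It is boost invariant, and the total charge is one. Hence $\mathbf d$ commutes with $\mathbf Y$ and $\boldsymbol\Pi$ and acts on internal states only.

By assumption 1, scattering with momentum transfer $\mathbf q$ is described by $e^{i\mathbf q\cdot\mathbf Y}\mathsf T(\mathbf q)$, where $\mathsf T$ is also internal. We normalize it so that $\mathsf T_{pp}=T\,\mathbb 1$. For an inelastic state $X$ put

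$$\Delta_X=M_X^2-m^2\ \ge\ \Delta_0=2mm_\pi+m_\pi^2 .$$

The cross section for dissociation of the forward proton is then

$$\frac{d\sigma_{\rm SD}}{d\Delta}=\int d^2q\sum_X\delta(\Delta-\Delta_X)\,\tfrac12{\rm Tr}\,\mathsf T_{Xp}^\dagger\mathsf T_{Xp}.\tag{4.10}$$

Time-reversal invariance gives the same sum for $\mathsf T_{pX}$.

In the gauge $\epsilon^-=0$ the photon wave function tends to the transverse potential $\mathbf n'e^{iw\tau}$. A gauge transformation brings the interaction to the dipole form

$$H_{\rm int}=ie\,w\,e^{iw\tau}\,\mathbf n'\cdot\big[\mathbf Y+2\boldsymbol\Pi\tau+\mathbf d(\tau)\big].\tag{4.11}$$

The transformation is generated by the charge density, so it leaves the scattering operator unchanged.

The amplitude is the matrix element of $-i\int d\tau\,H_{\rm int}$, placed to the left of the scattering operator for $\tau>0$ and to its right for $\tau<0$. With adiabatic damping,

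$$\int_0^\infty d\tau\,e^{iw\tau}(1,\tau)=\Big(\frac iw,-\frac1{w^2}\Big),$$

and the integrals over $\tau<0$ have the opposite signs. With $d=\mathbf n'\cdot\mathbf d$, there are four contributions.

- The term with $\mathbf Y$ is a commutator, which vanishes.
- The term with $\boldsymbol\Pi$ gives $-2e\,(\mathbf n'\cdot\mathbf q)\,T/w$.
- Proton intermediate states give $ie[d_{pp},\mathsf T_{pp}]$, which vanishes by assumption 2. This is the general reason for the cancellation of the Pauli terms.
- Inelastic intermediate states give the structure term $S$.

Altogether,

$$\frac{\mathcal M}{4\pi s\,e}=-\frac{2\,\mathbf n'\cdot\mathbf q}{w}\,T+S(w),\qquad S(w)=iw\int_{\Delta_0}^\infty d\Delta\Big[\frac{\rho_+(\Delta)}{w-\Delta+i0}-\frac{\rho_-(\Delta)}{w+\Delta}\Big],\tag{4.12}$$

$$\rho_+=\sum_X\delta(\Delta-\Delta_X)\,d_{pX}\mathsf T_{Xp},\qquad \rho_-=\sum_X\delta(\Delta-\Delta_X)\,\mathsf T_{pX}d_{Xp}.\tag{4.13}$$

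The same dipole interaction describes the absorption of a real photon with $k^+=k_\perp=0$. By the golden rule, the rate per unit $\tau$ is $2\pi e^2w^2\sum_X|d_{Xp}|^2\delta(w-\Delta_X)$. In the proton rest frame the photon energy is $\nu=w/2m$ and the time is $2m\tau$. The flux per unit $\tau$ is therefore $2\nu\cdot2m=2w$, and

$$\sum_X\delta(\Delta-\Delta_X)\,d_{pX}d_{Xp}=\frac{\sigma_{\gamma p}(\Delta)}{4\pi^2\alpha\Delta}\,\mathbb 1 .\tag{4.14}$$

Here $\sigma_{\gamma p}(\Delta)$ is the photoabsorption cross section at $\nu=\Delta/2m$. There is no spin-dependent part for linear polarization. A rotation by $\pi$ about the beam axis excludes $\sigma^1$ and $\sigma^2$, and reflection in the plane of the axis and $\mathbf n'$ excludes $\sigma^3$.

For spin matrices introduce the norm

$$\|G\|^2=\sum_{\mathbf n'}\int d^2q\,\tfrac12{\rm Tr}\,G^\dagger G .$$

For unit spinors $\chi$ and $\chi'$, the Schwarz inequality and (4.14) give

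$$|\chi'^\dagger\rho_+\chi|^2\le\frac{\sigma_{\gamma p}}{4\pi^2\alpha\Delta}\sum_X\delta(\Delta-\Delta_X)\,|\mathsf T_{Xp}\chi|^2 .$$

We maximize over $\chi'$, average over $\chi$, integrate over $\mathbf q$, and sum over the two polarizations. The same argument applies to $\rho_-^\dagger$. Thus

$$\|\rho_\pm(\Delta)\|^2\le\frac{\sigma_{\gamma p}(\Delta)}{2\pi^2\alpha\Delta}\,\frac{d\sigma_{\rm SD}}{d\Delta}.\tag{4.15}$$

The cross section $d\sigma/dy\,d^2k$ is $\alpha/4\pi^2$ times the squared norm of the amplitude in (4.12). The pole term has squared norm $4\sigma_{\rm el}\langle\mathbf q^2\rangle/w^2$. We therefore define

$$\theta(w)=\frac{w\,\|S(w)\|}{2\sqrt{\sigma_{\rm el}\langle\mathbf q^2\rangle}}.\tag{4.16}$$

By the triangle inequality, the ratio $R_{\rm full}$ of the full cross section to SPA1 obeys

$$\big|\sqrt{R_{\rm full}(w)}-1\big|\le\theta(w).\tag{4.17}$$

Inserting (4.15) into (4.12) gives, for $w<\Delta_0$,

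$$\boxed{\ \theta(w)\le\frac{w^2}{\pi\sqrt{2\alpha\,\sigma_{\rm el}\langle\mathbf q^2\rangle}}\int_{\Delta_0}^\infty\frac{d\Delta}{\Delta^2-w^2}\Big[\Delta\,\sigma_{\gamma p}(\Delta)\,\frac{d\sigma_{\rm SD}}{d\Delta}\Big]^{1/2}\ }\tag{4.18}$$

The Baldin sum rule [21] states that $\int d\Delta\,\sigma_{\gamma p}/\Delta^2=\pi^2(\alpha_E+\beta_M)/m$, where $\alpha_E$ and $\beta_M$ are the proton polarizabilities. A second use of the Schwarz inequality then yields

$$\theta(w)\le\frac{w^2}{1-w^2/\Delta_0^2}\Big[\frac{\alpha_E+\beta_M}{2\alpha m\Delta_0\langle\mathbf q^2\rangle}\,\frac{\sigma_{\rm SD}}{\sigma_{\rm el}}\Big]^{1/2}\simeq\frac{32\ {\rm GeV}^{-4}\;w^2}{1-w^2/\Delta_0^2}\sqrt{\frac{\sigma_{\rm SD}}{\sigma_{\rm el}}}.\tag{4.19}$$

Above threshold there is an integrated bound. Let $\rho(\Delta)$ equal $\rho_+(\Delta)$ for $\Delta>0$ and $-\rho_-(-\Delta)$ for $\Delta<0$. Then $S/iw$ is the convolution of $\rho$ with $1/(w+i0)$. The Fourier transform of this kernel has modulus at most $2\pi$. Plancherel's theorem gives

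$$\int_0^\infty\frac{dw}{w^2}\|S\|^2\le4\pi^2\int d\Delta\,\big(\|\rho_+\|^2+\|\rho_-\|^2\big),$$

and with (4.15) and (4.16),

$$\boxed{\ \int_0^\infty\frac{dw}{w^4}\,\theta^2(w)\le\frac1{\alpha\,\sigma_{\rm el}\langle\mathbf q^2\rangle}\int_{\Delta_0}^\infty\frac{d\Delta}\Delta\,\sigma_{\gamma p}(\Delta)\,\frac{d\sigma_{\rm SD}}{d\Delta}\ }\tag{4.20}$$

Equations (4.18)–(4.20) are our second main result. Their right-hand sides contain only measurable quantities.

For $\sigma_{\rm SD}\le\sigma_{\rm el}$, (4.19) guarantees SPA1 to 1% for $w\le0.012$ GeV$^2$. This guarantee does not reach the window (1.2), where $0.09\lesssim w/{\rm GeV}^2\lesssim39$. That range includes the nucleon resonances. Moreover, (4.12) does not become more accurate when $k_\perp$ is lowered at fixed $w$. There is no conflict with Gribov's theorem [5], because its leading term, of order $1/k_\perp$, cancels between the incoming and the outgoing proton.

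As an illustration, take an isolated narrow resonance with mass $M_*$, width $\Gamma_*$, and $\Delta_*=M_*^2-m^2$. Let $\sigma_*$ be its production cross section on one side and $\mathcal B$ its branching fraction to $p\gamma$. Let $h$ be its decay distribution in the backward direction, with $h=1$ for isotropic decay.

At small $x_a$ the decay photons have $dN/dx_a=hM_*^2/\Delta_*$, that is, $dN/dy=2hM_*^2e^{2y}/s$. The Breit-Wigner distribution in $\ln w$ has peak value $\Delta_*/(\pi M_*\Gamma_*)$. Division by the SPA1 result (4.2) gives, for the resonance alone,

$$\theta^2(\Delta_*)\simeq h\,\frac{\sigma_*}{\sigma_{\rm el}}\,\frac{\mathcal B\,M_*\Delta_*}{\alpha\,\Gamma_*\langle\mathbf q^2\rangle}.\tag{4.21}$$

For the $N(1680)$ this is about $200\,h\,\sigma_*/\sigma_{\rm el}$. The peak lies at $k_\perp=5$ MeV for $y=3.5$ and at $k_\perp=22$ MeV for $y=5$. We do not know $h\sigma_*$ at the LHC. A value of 0.1 mb, the order of the ISR cross section quoted in [8], would give $\theta^2\simeq0.6$. This is an estimate rather than a prediction, but it is three orders of magnitude above the model correction (4.5) at the same point.

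## V. CONCLUSIONS

We have reduced the tensor-pomeron bremsstrahlung amplitude for $pp\to pp\gamma$ to the closed form (2.14), valid throughout the region (2.6). The resulting formulas reproduce the published integrated cross sections. They give the error of the SPA at central rapidities, (4.3), and at finite energy fraction, (4.8). They also explain the cancellation of the Pauli terms and the advantage of SPA1 over SPA2.

Under the assumptions of Sec. IV C, the structure term obeys (4.12) and is bounded by (4.18)–(4.20). We have not derived these assumptions from QCD, and we have not bounded the corrections to (4.12) at finite $k_\perp$.

The two kinds of correction depend on different variables. At intermediate rapidities those of the model depend on $k_\perp$, while the structure term depends on $k_\perp\sqrt s\,e^{-|y|}$. Binning exclusive soft-photon data in both variables would separate them.

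## APPENDIX A: QUANTITIES AND THEIR VALUES

We use $m=0.9383$ GeV, $\kappa=1.7928$, and $\alpha=1/137.04$. The pomeron parameters of [8] are

$$\epsilon_{\mathbb P}=0.0865,\quad \alpha'=0.25\ {\rm GeV}^{-2},\quad b=2.95\ {\rm GeV}^{-2},\quad \beta=1.87\ {\rm GeV}^{-1}.$$

They give $\sigma_{\rm tot}=110.9$ mb at $\sqrt s=13$ TeV [8]. It follows that

$$B=\frac1{\langle\mathbf q^2\rangle}=20.58\ {\rm GeV}^{-2},\qquad \sigma_{\rm el}=\frac{\sigma_{\rm tot}^2}{16\pi B\cos^2(\pi\epsilon_{\mathbb P}/2)}=31.1\ {\rm mb},$$

$$\langle\eta\rangle=0.0744,\qquad\langle\eta^2\rangle=0.00568,\qquad \frac{4\alpha\sigma_{\rm el}\langle\mathbf q^2\rangle}{\pi s}=8.31\times10^{-5}\ {\rm nb}.$$

For the table we need $\int R\,dk_\perp/k_\perp=4.61$. The integral of $\cosh2y$ is $10465$ for $3.5<|y|<5$ and $548$ for $|y|<3.5$.

In Sec. IV C we use $\Delta_0=0.2715$ GeV$^2$ and $\alpha_E+\beta_M=14.0\times10^{-4}\ {\rm fm}^3=0.182$ GeV$^{-3}$ [22]. For the $N(1680)$ we take $M_*=1.685$ GeV, $\Gamma_*=0.12$ GeV, and $\mathcal B=0.26\%$ [23].

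## APPENDIX B: THE EMISSION FACTORS

We choose the representation

$$\not\!v=\begin{pmatrix}-i\hat v&v^+\\ v^-&i\hat v\end{pmatrix},\qquad U(p)=\frac1{\sqrt{p^+}}\begin{pmatrix}p^+\\ m+i\hat p\end{pmatrix},\qquad \bar U(p)=\frac{(m-i\hat p,\ \ p^+)}{\sqrt{p^+}} .\tag{B1}$$

Then $U\bar U=\not\!p+m$, and

$$\begin{aligned}\bar U(p')\gamma^+U(p)&=2\sqrt{p^+p'^+},\qquad \bar U(p')\gamma^-U(p)=\frac{2(m-i\hat p')(m+i\hat p)}{\sqrt{p^+p'^+}},\\ \bar U(p')\gamma^jU(p)&=\frac{i\big[p^+(m-i\hat p')\sigma^j-p'^+\sigma^j(m+i\hat p)\big]}{\sqrt{p^+p'^+}} .\end{aligned}\tag{B2}$$

For the line $p_b\to p_2$ we interchange $+$ and $-$. This gives the components of $J$ used in (2.10).

Let $U(k)$ be (B1) with $m=0$. Matrix multiplication gives

$$f=-i\,U(k)\,\hat n\,\bar U(k).\tag{B3}$$

For a proton momentum $p$ define

$$z=\frac{k^+}{p^+},\qquad \boldsymbol\lambda=\mathbf k-z\mathbf p,\qquad N=zm-i\hat\lambda,\qquad \mathcal D=N^\dagger N=2z\,p\cdot k .\tag{B4}$$

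We find

$$\frac{p\cdot\epsilon}{p\cdot k}=\frac{2\boldsymbol\lambda\cdot\mathbf n}{\mathcal D},\qquad \bar U(k)U(p)=\frac N{\sqrt z},\qquad \gamma^+U(k)=\sqrt z\,\gamma^+U(p),\tag{B5}$$

and hence

$$\frac{fU(p)}{2p\cdot k}=-i\sqrt z\,U(k)\frac{\hat nN}{\mathcal D},\qquad \frac{\bar U(p)fU(p)}{2p\cdot k}=-i\,\frac{N^\dagger\hat nN}{\mathcal D}.\tag{B6}$$

Take $p=p_a$ or $p_1$, in the rest frame of $p_a$. Both $z$ and $k_\perp$ are $O(\sqrt{\mathcal D})$, and so is $\sqrt z\,U(k)$. The two expressions in (B6) and their adjoints are therefore bounded, while $p\cdot\epsilon/p\cdot k=O(1/k_\perp)$. This proves the estimate stated after (2.9).

After projection with $\gamma^+$, the matrices for emission from the initial and the final proton are, respectively,

$$\frac{2\boldsymbol\lambda\cdot\mathbf n-iz\,\hat nN-\frac{i\kappa}{2m}N^\dagger\hat nN}{\mathcal D},\qquad \frac{2\boldsymbol\lambda\cdot\mathbf n-iz\,N^\dagger\hat n-\frac{i\kappa}{2m}N^\dagger\hat nN}{\mathcal D}.\tag{B7}$$

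We use

$$\hat n\hat\lambda=\mathbf n\cdot\boldsymbol\lambda+i(\mathbf n\times\boldsymbol\lambda)\sigma^3,\qquad N^\dagger\hat nN=z^2m^2\hat n+2zm(\mathbf n\times\boldsymbol\lambda)\sigma^3+\hat\lambda\hat n\hat\lambda .$$

For $p=p_a$ we have $z=x_a$ and $\boldsymbol\lambda=\mathbf k$. The first matrix in (B7) is then $\Psi_{x_a}(\mathbf k)$.

For $p=p_1$ we have $z=x_a/(1-x_a)$ up to relative $O(1/s)$. The derivative $z\partial_z$ of (B7) at fixed $\mathbf p$ is $O(1/k_\perp)$, so using this value of $z$ causes an error $O(1/sk_\perp)$. Then $\boldsymbol\lambda=\boldsymbol\ell_a/(1-x_a)$. Since

$$2(1-x)\,\boldsymbol\ell\cdot\mathbf n+x\,\hat\ell\hat n=2\,\boldsymbol\ell\cdot\mathbf n-x\,\hat n\hat\ell,$$

the second matrix in (B7) is $\Psi_{x_a}(\boldsymbol\ell_a)$. This proves (2.9).

For the traces, note that $\hat\ell\hat n\hat\ell=\hat v$ with $v_c=\ell_c^2\,n_c^*$. Its overlap with $\hat n$ is ${\rm Re}(\ell_c^2n_c^{*2})$, which sums to zero over $n_c=1,i$. All other overlaps in (2.8) vanish by the Pauli-matrix traces. This gives (2.16).

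Finally, for $r=1$, expansion of (2.15) gives

$$|A_1|^2+x^2m^2A_0^2=\frac{x^2\mathbf q^2}{D(\mathbf k)D(\boldsymbol\ell)},\tag{B8}$$

$$|A_2|^2+2x^2m^2|A_1|^2+x^4m^4A_0^2=2-\frac{2\,{\rm Re}\big[(\ell_ck_\perp+x^2m^2)^2\big]}{D(\mathbf k)D(\boldsymbol\ell)}=\frac{2x^4m^2\mathbf q^2+4x^2(\mathbf k\times\mathbf q)^2}{D(\mathbf k)D(\boldsymbol\ell)}.\tag{B9}$$

Eliminating $A_0$ and $A_2$ from (2.16) yields the braces in (4.8). The result for general $r$ follows from

$$|u-rv|^2=r|u-v|^2+(1-r)\big(|u|^2-r|v|^2\big),$$

because the squared norm of $\Psi_x(\boldsymbol\ell)$ is $V(\boldsymbol\ell)$.
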